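\documentclass[a4paper,fontsize=10pt,parskip=half,abstract=true]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\C}{\operatorname{C}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\Z}{\operatorname{Z}}
\newcommand{\Oo}{\operatorname{O}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
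\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\hyp}{\mathfrak{hyp}}
\newcommand{\Tits}{{}^2F_4(2)'}
\newcommand{\ov}{\overline}

\title{Fusion systems on $2$-generator $2$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}\noindent
We prove that every saturated fusion system on a $2$-group with two generators is the fusion system of a finite group, and we determine the structure of these systems. This extends Sambale's theorem on bicyclic $2$-groups. As an application, the reduced fusion systems on $2$-generator $2$-groups are exactly those of $\PSL(2,q)$ for $q\equiv\pm1\pmod 8$, of $\PSL(3,q)$ for $q$ odd, and of the Tits group.
\end{abstract}

\section{Introduction}

A saturated fusion system is called \emph{exotic} if it does not arise from a Sylow subgroup of a finite group. For odd primes two generators suffice to produce such systems: Ruiz and Viruel \cite{RV} found examples on an extraspecial group of order $7^3$. For $p=2$ the Benson--Solomon systems are the only known simple examples, and one would like to exclude further ones on classes of $2$-groups which are as large as possible.

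The fusion systems on metacyclic $2$-groups were found by Craven and Glesser \cite{CG} and by Sambale. In \cite{Sam}, Sambale went on to classify the fusion systems on the \emph{bicyclic} $2$-groups $P=\langle x\rangle\langle y\rangle$, and showed that none of them is exotic. Every section of a bicyclic $2$-group is generated by three elements. Oliver \cite{Ol4} later determined the reduced fusion systems on $2$-groups of sectional rank at most $4$. Other classifications bound the order \cite{AOV,210} or the nilpotency class \cite{vB3}. Controlled blocks with $2$-generator defect groups were recently studied by Gautam \cite{Gau}.

In this paper we replace the hypothesis $P=\langle x\rangle\langle y\rangle$ by $P=\langle x,y\rangle$. This puts no restriction on the subgroups of $P$, since every finite $2$-group embeds into one with two generators. We show that every fusion system $\F$ on such a group comes from a finite group. Moreover, if $\F$ is not constrained, then either $\F$ is the fusion system of $\PSL(2,q)$, $\SL(2,q)$, $\PSL(3,q)$ ($q$ odd) or $\Tits$, or $\F$ is a cyclic extension of a central product of copies of the system of $\PSL(2,q)$, $\SL(2,q)$ or $\Sp(4,2^{2^s})$. All these types occur. The constrained systems are described by the structure of their models; unlike in \cite{Sam}, we do not enumerate the systems by presentations. The precise statement is Theorem~\ref{main}.

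The second section contains general results. The third section contains the proof, which is divided according to the number of maximal parabolic subsystems. If there are several, we combine Tate's theorem with the ideas of Stellmacher's $qrc$-lemma \cite{St} and of the $2F$-argument in \cite{MSS}, and reduce to a theorem of van Beek \cite{vB1}. If there is only one, we use pushing up. This part is modeled on work of Aschbacher \cite{AsG} and Henke \cite{He}, who assume more about the local subsystems. The proof depends on the classification of the finite simple groups. Some consequences are given in the last section.

All groups are finite and all fusion systems are saturated. We refer to \cite{AKO} for fusion systems, and to \cite{AsF} for components, the layer $E(\F)$, and products $\cE P$. The hyperfocal subgroup is $\hyp(\F)$, and $\F$ is \emph{nilpotent} if $\hyp(\F)=1$. Standard facts on simple groups are taken from \cite{GLS} and the Atlas. The \emph{rank} of a $2$-group $S$ is its minimal number of generators, and $m(S)$ is its $2$-rank. We write $\Omega=\Omega_1$. The set of elementary abelian subgroups of rank $m(S)$ is $\cA(S)$, and $J(S)=\langle\cA(S)\rangle$ and $B(S)=\C_S(\Omega\Z(J(S)))$. Commutators are left-normed. If $A$ acts on an $\mathbb{F}_2$-space $V$, we put $d_V(A)=m(V/\C_V(A))$. We call $A$ an \emph{offender} if $A/\C_A(V)$ is a nontrivial elementary abelian $2$-group of rank at least $d_V(A)$. It is a \emph{best offender} if $|A||\C_V(A)|\ge|A_0||\C_V(A_0)|$ for all $A_0\le A$. Every offender contains a best offender.

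\section{General results}

The number of generators enters through the following lemma.

\begin{Lemma}\label{hyp}
Let $\F$ be a nonnilpotent fusion system on a $2$-group $P$ of rank $2$, and let $T=\hyp(\F)$. Then $T\nleq\Phi(P)$, and so $P/T$ is cyclic. If $T\ne P$, then $T/\Phi(T)$ is a uniserial $P$-module, $T$ is the normal closure of each element of $T\setminus\Phi(P)$, and every nonnilpotent subsystem on $P$ has hyperfocal subgroup $T$.
\end{Lemma}
\begin{proof}
The first claim is Tate's theorem for fusion systems \cite{DGPS}. Thus $T$ is the focal subgroup and $P'=[T,P]$. By transfer \cite[I.8]{AKO}, $T/P'$ is a direct factor of $P/P'$. So $T/[T,P]$ is cyclic if $T\ne P$. Then $T/\Phi(T)$ is a cyclic module for the cyclic $2$-group $P/T$, and its maximal submodule is the image of $T\cap\Phi(P)$. The remaining claims follow.
\end{proof}

\begin{Definition}\label{std}
A fusion system is \emph{standard} if for each of its components $\mathcal C$, the quotient $\mathcal C/\Z(\mathcal C)$ is the $2$-fusion system of $\PSL(2,q)$ with $q\equiv\pm1\pmod 8$, of $\PSL(3,q)$ with $q$ odd, of $\Tits$, or of $\Sp(4,2^n)$ with $n\ge2$ a power of $2$.
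\end{Definition}

The outer automorphism groups of these simple systems are $2$-groups. For $\Tits$ and $\Sp(4,2^n)$ this follows from \cite[Theorem~A]{BMO}, which identifies them with the outer automorphism groups of the simple groups. The same identification holds for $\PSL(3,2^n)$ with $n\ge2$.

\begin{Lemma}\label{layer}
Let $\F$ be a nonconstrained fusion system on a $2$-group $P$ of rank $2$, and let $T=\hyp(\F)$. Then $E(\F)$ is a system on $T$, and $P$ permutes the components transitively. If $\F$ is standard, then $\Oo^2(\F)=E(\F)$ and one of the following holds:
\begin{enumerate}[(i)]
\item $T=P$, and $\F$ is the system of $\PSL(2,q)$, $\SL(2,q)$, $\PSL(3,q)$ or $\Tits$.
\item $T\ne P$, and the components are systems of $\PSL(2,q)$, $\SL(2,q)$ or $\Sp(4,2^n)$.
\end{enumerate}
Here $q$ and $n$ are as in Definition~\ref{std}.
\end{Lemma}
\begin{proof}
Let $\cE=E(\F)$ be a system on $T_0$. Since $\hyp(\cE P)=T_0$, the group $P/T_0$ is cyclic. Hence $\F/T_0$ is nilpotent and $T=T_0$. Now $T/\Z(\cE)=T_1\times\dots\times T_k$, where the noncyclic groups $T_i$ carry the simple quotients of the components. If $T=P$, then $k=1$. Otherwise $T/\Phi(T)$ is uniserial. Then $P$ permutes the $T_i$ transitively, and $\N_P(T_1)$ acts uniserially on $T_1/\Phi(T_1)$.

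Let $\F$ be standard. The systems of $\PSL(3,q)$ and $\Tits$ have two nonisomorphic classes of essential subgroups, which determine two different maximal subgroups of $T_1$. So their automorphisms act trivially on $T_1/\Phi(T_1)$, and they occur only if $T=P$. Among the groups in Definition~\ref{std}, only $\PSL(2,q)$ has a Schur multiplier of even order. This determines the components. Finally, $\Gamma=\Aut_{\Oo^2(\F)}(T)/\Aut_{\cE}(T)$ has odd order and is normalized by $P$. Its orbits on the components have a common length, which divides the $2$-power $k$. So $\Gamma$ normalizes every component. Since these have no outer automorphisms of odd order, $\Gamma=1$ and $\Oo^2(\F)=\cE$.
\end{proof}

A group $G$ with Sylow $2$-subgroup $S$ is \emph{minimal} if $S$ is not normal and lies in a unique maximal subgroup. In this case every $N\unlhd G$ satisfies $\Oo^2(G)\le N$ or $N\cap S\le\Oo_2(G)$. Every group is generated by the normalizer of $S$ and its minimal subgroups containing $S$. A \emph{block} is a group $K=\Oo^2(K)$ such that $K/\Oo_2(K)$ is $\SL(2,2^n)'$ or an alternating group of odd degree, $W=[\Oo_2(K),K]$ lies in $\Omega\Z(\Oo_2(K))$, and $W/\C_W(K)$ is the natural module. We need the classification of offenders for minimal groups, Baumann's lemma, and Aschbacher's local $C(G,T)$-theorem (see \cite{BHS} and \cite{AS}).

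\begin{Theorem}\label{known}
Let $G$ be minimal with Sylow $2$-subgroup $S$. Let $Q=\Oo_2(G)$ and $L=\Oo^2(G)$, and assume $\C_G(Q)\le Q$.
\begin{enumerate}[(i)]
\item Let $W\le\Omega\Z(Q)$ be normal in $G$ with $[W,L]\ne1$. The best offenders in $G/\C_G(W)$, if there are any, generate a direct product $E_1\times\dots\times E_r$ whose factors are permuted transitively by $S$. Here $E_i\cong\SL(2,2^n)$ with $n\ge1$, or $E_i\cong S_{2^n+1}$ with $n\ge2$. Modulo fixed points $[W,E_i]$ is the natural module, and $[W,E_i,E_j]=1$ for $i\ne j$. A best offender is a product of Sylow $2$-subgroups of some of the $E_i$ in the first case, and is generated by commuting transpositions in the second.
\item If neither $\Omega\Z(S)$ nor $J(S)$ is normal in $G$, then $B(S)\le J(S)Q$. If moreover the first case of (i) holds for $W=\langle\Omega\Z(S)^G\rangle$, then $S\cap L\le B(S)$.
\item Let $S\cap L\le R\unlhd S$. If no nontrivial characteristic subgroup of $R$ is normal in $G$, then $[Q,L]\le\Omega\Z(Q)$, and $L$ is a central product of blocks which are permuted transitively by $S$.
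\end{enumerate}
\end{Theorem}

Part (iii) is the local $C(G,T)$-theorem applied to $LR$.

\begin{Lemma}\label{transv}
Let $G\le\GL(n,2)$ have cyclic Sylow $2$-subgroups of order at least $4$, and let $\Oo_2(G)=1$. Then $G$ contains no transvection.
\end{Lemma}
\begin{proof}
Suppose that the involutions of $G$ are transvections. Two distinct involutions do not generate a $2$-group. So they generate a group $S_3$, whose three involutions have their centers in a $2$-dimensional space. Any involution of $G$ fixes one of these centers. Then it generates a $2$-group with the corresponding transvection and is equal to it. Hence $G$ has exactly three involutions, and each of them acts on this set as a transposition. But the involutions are squares.
\end{proof}

\section{Groups of rank $2$}

From now on $P$ is a $2$-group of rank $2$ and $Z=\Omega\Z(P)$. We prove by induction on $|P|$ that every fusion system on $P$ is standard. So throughout this section we assume that this holds for all smaller groups of rank $2$.

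\subsection{The constrained case}

A \emph{model} is a group $G$ with Sylow $2$-subgroup $P$ and $\C_G(\Oo_2(G))\le\Oo_2(G)$. We identify constrained fusion systems on $P$ with their models \cite[I.4.9]{AKO}. Subsystems on $P$ then correspond to overgroups of $P$. We write $Q_G=\Oo_2(G)$, $T_G=P\cap\Oo^2(G)$ and $\ov G=G/Q_G$.

\begin{Lemma}\label{model}
Let $G\ne P$ be a model. Then $G$ is solvable if and only if $Q_G\nleq\Phi(P)$. In this case $\ov P$ is cyclic and $T_G\unlhd G$. If $G$ is nonsolvable, then $\ov G=N\ov P$, where $N=L_1\times\dots\times L_k$ is the unique minimal normal subgroup of $\ov G$, and $P$ permutes the simple groups $L_i\cong L$ transitively. Moreover, $G$ has one of the following types:
\begin{itemize}
\item[\textup{I.}] $L$ is $\PSL(2,2^n)$, $\PSU(3,2^n)$ or $\Sp(4,2^n)$, where $n\ge2$ is a power of $2$. Unless $\ov G\cong A_5$, the group $\N_P(L_1)$ maps onto $\Out(L_1)$.
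\item[\textup{IIa.}] $L=\PSL(2,q)$, where $q=9$ or $q\ge7$ is a Fermat or Mersenne prime. Either $\ov G=L$ and $q\ge17$, or $\N_P(L_1)$ interchanges the two classes of four-subgroups of $L_1$.
\item[\textup{IIb.}] $\ov G=L$ is $A_6$, $M_{11}$, $\Tits$, or $\PSU(3,q)$ with $q=5$ or $q\equiv3\pmod4$. If $\ov G\cong A_6$, then $\Omega(P)\le Q_G$.
\end{itemize}
\end{Lemma}
\begin{proof}
Let $Q=Q_G$. If $\ov P$ normalizes a subgroup $K\ne1$ of odd order, then the preimage of $K\ov P$ is a nonnilpotent model whose hyperfocal subgroup lies in $Q$. So $Q\nleq\Phi(P)$ by Lemma~\ref{hyp}. Conversely, if $Q\nleq\Phi(P)$, then $\ov P$ is cyclic and $\ov G$ is $2$-nilpotent. This proves the claims on solvable groups. Now let $G$ be nonsolvable. Then
\begin{equation}\label{sig}
\ov P\text{ normalizes no nontrivial subgroup of odd order in }\ov G.
\end{equation}
Let $N=L_1\times\dots\times L_k$ be a minimal normal subgroup of $\ov G$. By Lemma~\ref{hyp}, $\ov P/\ov P\cap N$ is cyclic. Hence $\ov G/N$ is $2$-nilpotent and $N$ is unique. As in Lemma~\ref{layer}, either $k=1$ and $\ov P\le L$, or $P$ is transitive on the $L_i$ and a cyclic $2$-subgroup of $\Out(L_1)$ acts uniserially on the Frattini quotient of $\ov P\cap L_1$.

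The fusion system of $L$ is simple, unless $L$ has Lie rank $1$ in characteristic $2$ or has abelian Sylow $2$-subgroups (see \cite{OR}). If it is simple, it is standard by induction. The simple groups with dihedral, semidihedral or wreathed Sylow $2$-subgroups, or with Sylow $2$-subgroups of class at most $2$, are well known. For the Sylow subgroup of $\Tits$ see \cite{Assa}. So $L$ is one of
\[\PSL(2,q),\ \PSU(3,q),\ \PSL(3,q)\ (q\text{ odd}),\ \Sp(4,2^n),\ A_7,\ M_{11},\ \Tits,\ \operatorname{Sz}(q),\ {}^2G_2(q),\ J_1.\]
In the last three cases $\Out(L)$ has odd order and the Sylow $2$-subgroups have rank at least $3$, which is impossible. For $\PSL(2,2^n)$, $\PSU(3,2^n)$ and $\Sp(4,2^n)$ the Frattini quotient has dimension $n$, $2n$ and $2n$ respectively. Comparison with $\Out(L)$ gives type I. Next we apply \eqref{sig} to centralizers of involutions. This excludes $A_7$ and gives the conditions on $q$ for $\PSL(2,q)$ and $\PSU(3,q)$ with $q$ odd. For $\PSL(3,q)$, $\PSU(3,q)$, $M_{11}$ and $\Tits$ we have $\ov P\le L$ as in Lemma~\ref{layer}. Then \eqref{sig} excludes $\PSL(3,q)$, whose maximal parabolic subgroups have odd index.

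The normal $2$-complement of $\ov G/N$ normalizes every $L_i$, since $k$ is a power of $2$. So it is trivial if $\Out(L)$ is a $2$-group. In the remaining case $L=\PSU(3,q)$ it is trivial by \eqref{sig} and the Frattini argument, because $\Aut(\ov P)$ is a $2$-group. Thus $\ov G=N\ov P$.

Finally let $\ov G$ be $\PSL(2,7)$ or $A_6$. Then $G$ is perfect and $Q_1=[Q,G]\ne1$. A chief factor $W=Q_1/Q_2$ is noncentral, and $G/Q_2$ does not split over $W$. Since $H^2(A_6,W)=0$ for all nontrivial simple $\mathbb{F}_2A_6$-modules $W$, we get $G/Q_1\cong\SL(2,9)$ if $\ov G\cong A_6$. Then $\Omega(P)\le Q$. If $\ov G\cong\PSL(2,7)$, then $|W|=8$. Here $H^2(\PSL(2,7),W)$ and $H^2(\SL(2,7),W)$ have order $2$, and inflation is an isomorphism between them. So $G$ maps onto the nonsplit extension $2^3{\cdot}\GL(3,2)$, whose Sylow $2$-subgroups have rank $3$. This is impossible.
\end{proof}

Type II means type IIa or IIb. In a model of type IIa, $P$ is a maximal subgroup. The models of type IIb are not minimal. A model $G$ of type I is minimal, and the maximal subgroup containing $P$ is the preimage $B_G$ of a Borel subgroup. It is solvable, its hyperfocal subgroup is $T_G$, and $\Oo_2(B_G)=T_GQ_G$. In particular $B_G=\N_G(T_G)$. We claim:
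\begin{equation}\label{borel}
\text{if $R$ is a normal $2$-subgroup of $B_G$ and $T_G\nleq R$, then }R\le Q_G\Phi(T_G).
\end{equation}
Indeed, let $S=\Oo_2(B_G)$ and let $K$ be a $2$-complement of $B_G$. Then $[S/\Phi(S),K]$ is the image of $T_G$ and has a unique maximal $B_G$-submodule. So $S/Q_G\Phi(T_G)$ is the only quotient of $S$ which is a noncentral chief factor of $B_G$. As $[S,K]\nleq R$, the group $S/R$ has such a quotient.

\begin{Lemma}\label{ratio}
Let $G$ be a model of type II with $\ov G\not\cong A_6$. Let $W$ be a faithful $\mathbb{F}_2\ov G$-module, and let $1\ne A\le\ov P$ be elementary abelian. Then $d_W(A)\ge\frac32m(A)$. If equality holds, then $[W,A,A]=1$, and for type IIa also $A\nleq\Phi(\ov P)$.
\end{Lemma}
\begin{proof}
A nontrivial composition factor $W_1/W_2$ is faithful. If $d_W(A)=d_{W_1/W_2}(A)$, then $W=W_1\C_W(A)$ and $\C_{W_1/W_2}(A)=\C_{W_1}(A)/W_2$. So quadratic action lifts to $W$, and we may assume that $W$ is simple.

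Consider type IIb. For $\Tits$ we have $d_W(A)>2m(A)$ by \cite{GM}. The other groups have $2$-rank $2$ and one class of involutions. They are generated by three involutions, or by four in the case of $\PSU(3,3)$. Moreover, $\dim W\ge10$ for $M_{11}$ and $\dim W\ge20$ for $\PSU(3,q)$ with $q\ge5$. For $\PSU(3,3)$ we have $\dim W=6$ or $\dim W\ge14$. Thus $d_W(A)\ge4$ unless $\dim W=6$. In this case $A$ lies in a subgroup $\GL(3,2)$ which acts on $W$ as on the sum of its two $3$-dimensional modules. So $A$ is quadratic and $d_W(A)=m(A)+1$.

Now consider type IIa. Let $A_i$ consist of the elements of $A\cap N$ with trivial projection to $L_1,\dots,L_i$. The set $\Sigma$ of isomorphism types of nontrivial $L_i$-composition factors of $W$ is invariant under $\N_P(L_i)$. Each member of $\Sigma$ occurs in $\C_W(A_i)$, because $A_i$ centralizes $L_i$. The projection of $A_{i-1}$ to $L_{i+1}\times\dots\times L_k$ is a $2$-group which centralizes $L_i$ and $A_i$. So $\C_W(A_i)$ has an $L_i$-composition series on whose factors $A_{i-1}$ acts through its projection $X_i$ to $L_i$. Therefore
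\[m\bigl(\C_W(A_i)/\C_W(A_{i-1})\bigr)\ge\sum_{U\in\Sigma}d_U(X_i).\]
Suppose $X_i\ne1$. Then the sum is at least $4$, with one exception. For $q\ge31$ this holds because $\dim U\ge15$ and three involutions generate $L$. For $q=17$ an involution inverts an element of order $17$. For $q=9$ the set $\Sigma$ contains both $4$-dimensional modules or the projective simple module. For $q=7$ it holds if $\Sigma$ contains the Steinberg module. In the exceptional case $q=7$, the set $\Sigma$ consists of the two $3$-dimensional modules, and the sum is $m(X_i)+1$.

Since $m(X_i)\le2$, this proves the inequality for $A\le N$. Suppose that equality holds. Then we are in the exceptional case. For the last $i$ with $X_i\ne1$, the module $W$ has just two nontrivial $L_i$-composition factors. By symmetry, $W$ is the direct sum of the $6$-dimensional modules $[W,L_j]$. Equality now forces $A$ to be a product of four-subgroups of some of the $L_j$. So $A$ is quadratic, and its normal closure in $\ov P$ is $\ov{T_G}\nleq\Phi(\ov P)$.

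Finally let $b\in A\setminus N$. As $\Out(L)$ has exponent $2$, the group $\ov G/N$ is cyclic of order $2k$. So $b$ acts on each $L_i$ as an involution of $\PGL(2,q)\setminus L$. Hence $m(X_i)\le1$ for all $i$. Let $j=m(A_0)=m(A)-1$. If $j=0$, then $d_W(A)\ge2$, since $b$ inverts an element of odd order at least $5$. Let $j\ge1$. Outside the exceptional case we get $d_W(A)\ge4j>\frac32(j+1)$. In the exceptional case $b$ fixes no homogeneous component of $W$ for $N$. So $W=W_0\oplus W_0^b$ for an $N$-submodule $W_0$, and $d_W(A)=d_W(A_0)+\dim\C_{W_0}(A_0)$. This is at least $2j+1$, and at least $4$ if $j=1$. Again the inequality is strict.
\end{proof}

Two models are \emph{compatible} if some nontrivial subgroup of $P$ is normal in both.

\begin{Lemma}\label{nested}
Let $G$ be a nonsolvable model.
\begin{enumerate}[(i)]
\item If an elementary abelian subgroup $A\le P$ is an offender on a faithful $\ov G$-module, then $G$ has type I with $L=\PSL(2,2^n)$, and $A\nleq\Phi(P)$.
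\item Let $H$ be a model with $Q_G\le Q_H$. If $G$ has type II or $H$ is nonsolvable, then $G$ and $H$ are compatible.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) By Lemmas~\ref{model} and \ref{ratio}, $G$ has type I. We apply Theorem~\ref{known}(i), which holds for every faithful $\ov G$-module \cite{BHS}. It gives $L=\PSL(2,2^n)$. If $\ov A$ contains a Sylow $2$-subgroup of some $L_i$, then its normal closure in $\ov P$ contains $\ov{T_G}$. Otherwise $\ov A$ contains a transposition of a factor $E_i\cong S_5$. Then $k=1$, since $\ov G/N$ is cyclic. In both cases $\ov A\nleq\Phi(\ov P)$.

(ii) Suppose not. Then $\Oo^2(G)$ does not centralize $\Omega\Z(Q_H)$. So $\ov G$ is faithful on the larger group $\Omega\Z(Q_G)$. Also $J(Q_H)\ne J(Q_G)$, so some $A\in\cA(Q_H)$ is an offender on $\Omega\Z(Q_G)$. This contradicts (i).
\end{proof}

\begin{Lemma}\label{push}
Let $G$ be a minimal model and $T_G\le R\unlhd P$. If $G$ is nonsolvable, assume $R\in\{T_G,P\}$. Then some nontrivial characteristic subgroup of $R$ is normal in $G$, unless $R=P$ and $\Aut(P)$ is a $2$-group.
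\end{Lemma}
\begin{proof}
Suppose that there is no such subgroup. Put $T=T_G$, $Q=Q_G$ and $X=\Oo^2(G)$. By Theorem~\ref{known}(iii), $V=[Q,X]\le\Omega\Z(Q)$. Since $\langle V^{\Aut(R)}\rangle$ is not normal in $G$, there is $\gamma\in\Aut(R)$ with $V^\gamma\nleq Q$. After replacing $\gamma$ by $\gamma^{-1}$ if necessary, $V^\gamma$ is an offender on $V$.

If $G$ is solvable, then $T=V$, and $|P:Q|=2$ by Lemma~\ref{transv}. Since $T\le R\nleq Q$, we get $R=P$. Since $T$ is uniserial, $|T|=4$. So $P\cong D_8$ or $P/P'$ is not homocyclic. In both cases $\Aut(P)$ is a $2$-group.

Let $G$ be nonsolvable. Then $V\le\Phi(P)$, but $V^\gamma\nleq\Phi(P)$ by Lemma~\ref{nested}. Hence $R=T\ne P$, and $X$ is a product of blocks with natural $\SL(2,2^n)$-modules. As $\Phi(T)\le Q$, we have $V\nleq\Phi(T)$. The $B_G$-module $T/\Phi(T)$ is indecomposable, so its constituents for a $2$-complement of $B_G$ are conjugate under $B_G$. The element $\operatorname{diag}(\lambda,\lambda^{-1})$ of $L_1$ acts as $\lambda^2$ on $\ov T\cap L_1$ and as $\lambda^{-1}$ on the corresponding summand of $V/[V,T]$. So $-1$ is a power of $2$ modulo $2^n-1$, which means $n=2$. The existence of the offender $V^\gamma\le T$ shows that $X/V$ has no component $\SL(2,5)$. The natural module of $\SL(2,4)$ has trivial second cohomology. Thus $X/\Z(X)$ is a direct product of groups $2^4\rtimes\SL(2,4)$. A Sylow $2$-subgroup of such a factor is the product of its only two maximal elementary abelian subgroups, one of which is the normal subgroup $2^4$. Hence $T/\Phi(T)\Z(X)$ is a decomposable $P$-module. This contradicts Lemma~\ref{hyp}.
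\end{proof}

\subsection{The case of several maximal parabolics}

\begin{Proposition}\label{qrc}
Let $G$ and $H$ be models such that $G$ does not centralize $Z$. Then $G$ and $H$ are compatible in each of the following cases:
\begin{enumerate}[(a)]
\item $G$ is minimal and solvable, and $H$ has type II.
\item $G$ has type II, and $H$ is minimal and not of type I.
\end{enumerate}
\end{Proposition}
\begin{proof}
Suppose not. Put $R=Q_G$, $V=\Omega\Z(R)$, $Q=Q_H$ and $N=\Oo^2(H)$. Then $\C_P(V)=R$. In case (a) we have $|P:R|\ge4$ by Lemma~\ref{nested}(ii). By Lemmas~\ref{transv}, \ref{model} and \ref{ratio}, every elementary abelian $A\le P$ satisfies
\begin{equation}\label{rho}
d_V(A)\ge\rho\,m(A/\C_A(V)),\qquad\text{where $\rho=2$ in case (a) and $\rho=\tfrac32$ in case (b).}
\end{equation}
In particular $J(P)=J(R)\unlhd G$, and so $J(P)\nleq Q$. Hence $H/Q\not\cong A_6$. In case (b) we have $J(P)\le\Phi(P)$, so that $|P:Q|\ge4$ if $H$ is solvable.

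\textbf{Step 1:} $V\le Q$.\\
Suppose not. In case (a), $V$ centralizes $Q\cap R$, and $Q/Q\cap R$ is cyclic. So $V$ induces transvections on $Q/\Phi(Q)$, against Lemma~\ref{ratio}.

Consider case (b). If $H$ is solvable, put $Q_0=Q$. If $H$ has type IIa, with simple factors $L_i$, put $Q_0=\C_P(L_1)$. In the latter case the elementary abelian normal subgroup $VQ/Q$ of $P/Q$ lies in the center of $T_HQ/Q$. So in both cases $B=V\cap Q_0$ has index $2$ in $V$. Let $v\in V\setminus B$.

We claim that $v$ inverts an element $g\in H/Q$ of odd order such that $W=[Q/\Phi(Q),g]$ has dimension at least $4$, where $g\in L_1$ for type IIa. Any $g$ of order at least $5$ will do. For $L_1\cong\PSL(2,7)$ an element of order $3$ will do, because the two $3$-dimensional modules occur together. It remains to consider a solvable $H$ for which $NQ/Q$ is a $3$-group. This group is noncyclic as $|P:Q|\ge4$, and $v$ inverts its Frattini quotient. Choose inverted elements $g_1,g_2$ which are independent in that quotient. If both fail, then $\langle g_1,g_2\rangle$ embeds in $\GL(4,2)$ and is elementary abelian of order $9$. Then $g=g_1g_2$ works.

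Let $h$ be the conjugate of $v$ under a preimage of $g$, and let $A=B^h$. The involution $h$ normalizes $Q_0$. So $A\le Q_0$, the groups $A$ and $B$ normalize each other, and $h$ interchanges them. The elements $v$ and $v^h$ have no common fixed point on $W$ other than the identity. The space $[W,v^h]$ has dimension at least $2$ and is covered by $[Q,v^h]\le A$. Hence $e=m(A/\C_A(V))\ge2$. On the other hand
\[d_V(A)\le1+m(B/\C_B(A))=1+m(A/\C_A(B))\le1+e\le\tfrac32e.\]
By \eqref{rho} equality holds throughout. So $\C_A(B)=\C_A(V)$, and $[V,A]\le\C_B(A)$ by Lemma~\ref{ratio}. Conjugation by $h$ gives $[V^h,B]\le\C_A(V)$. Thus $[Q,v,v^h,v]=1$. This is false on $W$, again because $v$ and $v^h$ have no common fixed points.

\textbf{Step 2:} $U=\langle V^H\rangle$ is abelian and has only one noncentral $H$-chief factor. Moreover $G/R\not\cong A_6$.\\
If $[V,V^h]\ne1$ for some $h\in H$, then $V^h$ or $V^{h^{-1}}$ is an offender on $V$, against \eqref{rho}. So $U$ is elementary abelian. Since $V$ is not normal in $H$, the number $c$ of noncentral chief factors in $U$ is positive, and $\C_P(U)\le Q$. Choose $A\in\cA(P)$ with $A\nleq Q$. Put $A_0=A\cap Q$, $s=m(A/A_0)$, $x=m(A_0/\C_A(U))$ and $u=d_U(A)$. Then $u\le s+x$ by the choice of $A$.

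Let $V_1,V_2,\dots$ be the $H$-conjugates of $V$, and let $A_i=\C_{A_0}(V_1\cdots V_i)$. Since $A_0\le Q$, inequality \eqref{rho} applies to the action of $A_{i-1}$ on $V_i\le\C_U(A_i)$. This gives
\[u\ge\sum_i m\bigl(\C_U(A_i)/\C_U(A_{i-1})\bigr)\ge\sum_id_{V_i}(A_{i-1})\ge\rho x.\]
Lemmas~\ref{transv} and \ref{ratio} give $u\ge\frac32cs$. In case (b) this inequality is strict, since $A\le\Phi(P)$. If $c\ge2$ or $x=0$, we obtain $s+x<u$. So $c=1$ and $x>0$. The latter implies $\Omega(P)\nleq R$.

\textbf{Step 3:} The contradiction.\\
Let $D=[U,Q]$. If $N$ centralized $U/D$, then $U=VD$ and so $U=V$. Hence $N$ centralizes $D$. Put $X=[Q,N]=[X,N]$. Choose $v\in V\setminus\C_U(N)$ such that $P$ fixes $v\C_U(N)$. Then $\langle v^N\rangle\C_U(N)$ is normal in $H$ and not centralized by $N$. So it contains $[U,N]$. The map $y\mapsto[v,y]$ is a homomorphism from $X$ to $D$, and $N$ centralizes its image. Therefore $[U,N,X]\le[v,X]$. The three subgroups lemma yields $[U,X]=[v,X]$. In particular $|[V,X]|\le|X/\C_X(V)|$.

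Since $X$ acts quadratically on $V$, it is trivial on $V$ or an offender on the dual module. By Lemmas~\ref{transv} and \ref{ratio} it is trivial. Hence $[U,X]=1$, and the three subgroups lemma shows $[U,N]\le\Z(Q)$. Now $A$ is an offender on the $H/Q$-module $[U,N]$. This contradicts the same two lemmas.
\end{proof}

A \emph{parabolic} of a fusion system $\F$ on $P$ is a subsystem on $P$ with a nontrivial normal $2$-subgroup. The maximal parabolics have the form $\N_\F(U)$ with $1\ne U\unlhd P$. Two constrained parabolics are compatible if and only if they lie in a common parabolic.

\begin{Proposition}\label{several}
Let $\F$ be a fusion system on $P$ with at least two maximal parabolics. Assume that all parabolics are constrained. Then $\hyp(\F)=P$, and $P$ is isomorphic to $D_8$, to $C_4\wr C_2$ or to a Sylow $2$-subgroup of $\Tits$.
\end{Proposition}
\begin{proof}
\textbf{Step 1:} $\Out_\F(P)=1$.\\
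Otherwise $\N_\F(P)$ has hyperfocal subgroup $P$. Let $G$ be a minimal parabolic. By Lemma~\ref{push}, $G$ and $\N_\F(P)$ lie in a common parabolic $M$. Lemma~\ref{model} gives $M/Q_M\cong A_5$ and $Q_M=\Phi(P)$. Hence every parabolic lies in $\N_\F(\Phi(P))$. Since $P$ is nonabelian, this is a contradiction.

It follows that every nonnilpotent parabolic is generated by minimal ones. Moreover $T_G\ne P$ if $G$ is a parabolic which is solvable or of type I.

\textbf{Step 2:} No parabolic has type II.\\
Otherwise there is a maximal parabolic $M$ of type II. Choose a minimal parabolic $H\nleq M$. We claim that $H$ can be chosen not of type I. If not, then $H$ has type I and $B_H\le M$. By \eqref{borel}, $Q_M\le Q_H\Phi(T_H)$. If the simple factors of $H$ are $\PSL(2,2^n)$, then $Q_M\le Q_H$, and Lemma~\ref{nested}(ii) gives $H\le M$. So the factors are unitary or symplectic. Then $|B_H:P|\ge9$, and $P/Q_M$ has a section of rank at least $4$. The first property excludes type IIa and $\Tits$ for $M$. The second excludes the other groups of type IIb. This proves the claim.

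By Proposition~\ref{qrc}(b), $M$ centralizes $Z$. So $M=\N_\F(Z)$ is the only maximal parabolic of type II. Thus $H$ is solvable and does not centralize $Z$. Now Proposition~\ref{qrc}(a) gives the contradiction $H\le M$.

\textbf{Step 3:} Distinct maximal parabolics $G$ and $H$ satisfy $T_G\ne T_H$.\\
Suppose that $T_G=T_H=T$. By Lemmas~\ref{model} and \ref{push}, both contain $\N_\F(T)$. So both have type I, and $B_G=\N_\F(T)=B_H$. By \eqref{borel}, $Q_G\Phi(T)=Q_H\Phi(T)$. By Lemma~\ref{nested}(ii), neither $G$ nor $H$ has simple factors $\PSL(2,2^n)$. We may assume $J(P)\nleq Q_H$. Then $\Oo^2(H)$ centralizes $\Omega\Z(Q_H)$ by Lemma~\ref{nested}(i). Hence $G$ does not centralize $Z$, and $\ov G$ is faithful on $V=\Omega\Z(Q_G)$. Since $\C_V(\Phi(T))\le\Omega\Z(Q_H)$, the Borel subgroup of the socle $N$ of $\ov G$ centralizes $\C_V(\Phi(\ov T))$.

In the unitary case this Borel subgroup contains an element of order $2^n+1$ which centralizes $\Phi(\ov T)$. By Thompson's $A\times B$-lemma this element centralizes $V$, a contradiction. In the symplectic case let $X_1,X_2\le N$ be the two products of maximal parabolic subgroups of the $L_i$ obtained from complementary choices over $\ov T$. Then $\Phi(\ov T)\le\Oo_2(X_j)$. So $\C_V(\Oo_2(X_j))$ is centralized by $\ov T$, and hence by $\Oo^{2'}(X_j)$. It follows that $N$ centralizes $Z$, again a contradiction.

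\textbf{Step 4:} Identification of $P$.\\
Let $T_1\ne T_2$ be hyperfocal subgroups of maximal parabolics. By Step 2 and Lemma~\ref{hyp}, compatible nonnilpotent parabolics have the same hyperfocal subgroup. The parabolic $\N_\F(T_i)$ is solvable and nonnilpotent, so $\Oo_2(\N_\F(T_i))$ is essential. Let $E_i$ be maximal among the essential subgroups containing $T_i$. Then $E_i\unlhd P$. By Lemma~\ref{push}, $\N_\F(E_i)$ is compatible with a minimal parabolic of $\N_\F(T_i)$. So its hyperfocal subgroup is $T_i$. Consequently $\F_0=\langle\N_\F(E_1),\N_\F(E_2)\rangle$ has no nontrivial normal $2$-subgroup.

Thus $E_1$ and $E_2$ are $\Aut_\F(P)$-invariant, maximally essential subgroups with $\Oo_2(\F_0)=1$. In this situation the Main Theorem of \cite{vB1} states that $\F_0$ is the fusion system of a group $X$ such that $F^*(X)$ is a simple group of Lie type of rank $2$ in characteristic $2$ (including $A_6$, $\PSU(3,3)$ and $\Tits$), or one of $M_{12}$, $J_2$, $G_2(3)$ and $\operatorname{PSp}(6,3)$. Since $T_1\ne T_2$, Lemma~\ref{hyp} shows $\hyp(\F_0)=P$ and then $P\le F^*(X)$. Among these simple groups only $\PSL(3,2)$, $A_6$, $\PSU(3,3)$ and $\Tits$ have Sylow $2$-subgroups of rank $2$.
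\end{proof}

\subsection{The case of a unique maximal parabolic}

In this subsection $\F$ is a fusion system on $P$ with a unique maximal parabolic $\cN$, and $\F\ne\cN$.

\begin{Lemma}\label{block}
There is a group $G$ with a Sylow $2$-subgroup $S\le P$ and $\F_S(G)\subseteq\F$ such that the following holds for $Q=\Oo_2(G)$, $L=\Oo^2(G)$, $J=J(S)$, $V=[Q,L]$ and some $q=2^n$:
\begin{enumerate}[(i)]
\item $\C_P(Q)\le Q=\C_G(V)$ and $V\le\Omega\Z(Q)$. Moreover, $LJQ/Q\cong\SL(2,q)$ has Sylow $2$-subgroup $JQ/Q$, and $V/\C_V(L)$ is its natural module.
\item $J(Q)\le J$ and $\N_P(J(Q))=S$.
\item Some $\N_P(J)$-conjugate of $V$ does not commute with $V$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Consider the groups $G$ with a Sylow $2$-subgroup $S\le P$ such that $\F_S(G)\subseteq\F$, the group $Q=\Oo_2(G)$ is $\F$-centric, and $\C_G(Q)\le Q$. Let $\cG$ consist of those with $\F_S(G)\nsubseteq\cN$. By Alperin's fusion theorem $\cG$ is nonempty.

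We first note that $G\in\cG$ implies $\Aut_G(Q)\nsubseteq\cN$. Suppose otherwise, and let $\psi$ be a morphism of $\F_S(G)$ between overgroups of $Q$. Choose $\chi\in\Hom_\cN(S,P)$ with $\chi(Q)$ fully $\cN$-normalized. Then $\chi\psi|_Q$ extends in $\cN$ to the domain of $\psi$. The extension differs from $\chi\psi$ by a morphism which centralizes $\chi(Q)\ge Z$. So $\psi$ lies in $\cN$.

For $E\le P$ put $\mu(E)=(m(E),|J(E)|,|B(E)|)$, and order these triples lexicographically. If $E\le E_1$, then $\mu(E)\le\mu(E_1)$, with equality only if $B(E)=B(E_1)$. Let $\mu_0$ be the maximum of $\mu(S)$ for $G\in\cG$. By Alperin's theorem, $\cN$ contains every $\F$-morphism whose domain $E$ satisfies $\mu(E)>\mu_0$.

\textbf{Step 1:} Let $G\in\cG$ and $U\unlhd G$ with $\Omega\Z(S)\le U\le S$. Let $\varphi\in\Hom_\F(\N_P(U),P)$ be such that $U_1=\varphi(U)$ is fully normalized. If $\varphi$ lies in $\cN$, then there is $G_1\in\cG$ with Sylow subgroup $\N_P(U_1)$ and $U_1\le\Oo_2(G_1)$.\\
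Indeed, $\N_\F(U_1)\nsubseteq\cN$, and $Z\le U_1$ because $S$ is $\F$-centric. By the extension axiom, every morphism of $\N_\F(U_1)$ is the product of one which also normalizes $U_1\C_P(U_1)$ and one which centralizes $U_1$. The latter lies in $\cN$. So we can take for $G_1$ a model of the normalizer of $U_1\C_P(U_1)$ in $\N_\F(U_1)$.

It follows that always $\mu(\N_P(U))\le\mu_0$. We deduce:
\begin{equation}\label{star}
\text{if $U$ is as in Step 1 and $\mu(E)=\mu_0$, then $\N_P(B(E))$ does not normalize $U$.}
\end{equation}
For otherwise $B(E)=B(\N_P(B(E)))$, so that $B(E)\unlhd P$. Then $U\unlhd P$ and $\F_S(G)\subseteq\cN$.

If $E$ is essential with $\mu(E)=\mu_0$, then \eqref{star} with $U=B(E)$ shows that a model of $\N_\F(E)$ is not in $\cG$. Hence $\cN$ contains every $\F$-morphism whose domain $E$ satisfies $\mu(E)\ge\mu_0$.

Now choose $G\in\cG$ with $\mu(S)=\mu_0$. Subject to this, let the number $\nu$ of members of $\cA(S)$ in $Q$ be maximal, then $|S|$ maximal, and then $|G|$ minimal. The elements of $G$ which act on $Q$ as morphisms of $\cN$ form the unique maximal subgroup containing $S$. By \eqref{star}, neither $J$ nor $\Omega\Z(S)$ is normal in $G$. So $G$ is minimal, and Theorem~\ref{known} applies to $W=\langle\Omega\Z(S)^G\rangle$. For $A\in\cA(S)$ it shows that $(A\cap Q)W\in\cA(S)$. In particular $J(Q)\le J$.

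\textbf{Step 2:} In Theorem~\ref{known}(i) we have $r=1$ and $E_1\cong\SL(2,q)$. Moreover (ii) holds.\\
Suppose that the first claim is false. Then the image of $J$ in $G/\C_G(W)$ is $J_1\times J_0$, where $J_1$ is a Sylow $2$-subgroup of a group $E\cong\SL(2,q)$, and $J_0\ne1$ centralizes $E$ and $W_1=[W,E]$. Here $E=E_1$, or $E\cong S_3$ permutes the fixed point of $S$ and the two points of one transposition in $J$. Let $Q_0\le S$ be the preimage of $J_0$, and let $G_0$ be the normalizer of $Q_0$ in the preimage of $EJ_0$. By the Frattini argument $G_0$ covers $E$, so $G=\langle G_0,S\rangle$. Hence $G_0\in\cG$. Its Sylow subgroup $JQ$ contains $B(S)$, so $\mu(JQ)=\mu_0$. Choose $A\in\cA(S)$ whose image is not contained in $J_1$. Then $\C_A(W_1)W_1\in\cA(S)$ lies in $Q_0\le\Oo_2(G_0)$, but not in $Q$. This contradicts the maximality of $\nu$.

Step 1 with $U=J(Q)$ yields $G_1\in\cG$ whose value of $\nu$ is not smaller than that of $G$. So $\N_P(J(Q))=S$ by the maximality of $|S|$.

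\textbf{Step 3:} Proof of (i) and (iii).\\
Put $V_0=[W,L]$ and $B=B(S)$. For $A\in\cA(S)$ we have $\Omega\Z(J)\le\Omega\Z(J(Q))\le(A\cap Q)W$. So $J$, and hence $L$, centralizes $\Omega\Z(J(Q))/W$. It follows that $[\Omega\Z(J),L]\le V_0$. Let $X$ be the largest characteristic subgroup of $B$ which is normal in $G$. If $V_0\le X$, then $U=X\Omega\Z(J)$ contradicts \eqref{star}. So $V_0\cap X\le\C_{V_0}(L)$.

Now Theorem~\ref{known}(iii) applies to the quotient of $G/X$ by its largest normal subgroup of odd order, with the image of $B$ as $R$. There is only one block, since $S$ normalizes the simple $L$-module $V_0/\C_{V_0}(L)$. Hence $[Q,L]\le V_0X$. By the maximality of $X$, there is $\gamma\in\Aut(B)$ with $V_0^\gamma\nleq Q$. As $V_0$ centralizes $X$, so does $V_0^\gamma$. Therefore $L\le\C_G(X)$ and $V=[Q,L,L]=V_0$. An element of odd order in $\C_G(V)$ now centralizes $Q$. This proves (i).

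If (iii) were false, then $U=\langle V^{\N_P(J)}\rangle\Omega\Z(J)$ would lie between $V$ and $Q$. So it would be normal in $G$, against \eqref{star}.
\end{proof}

\begin{Definition}\label{base}
A normal subgroup $Y$ of $P$ with cyclic quotient $P/Y=\langle aY\rangle$ is a \emph{base} of $P$ if one of the following holds:
\begin{itemize}
\item[\textup{(D)}] $Y$ is a direct product of $k\ge1$ dihedral groups of order at least $8$.
\item[\textup{(Q)}] $Y$ is a central product of $k\ge1$ quaternion groups of order at least $16$.
\item[\textup{(C)}] $Y$ has class $2$, $Y'$ is elementary abelian, and $[Y',a,a,a]\ne1$.
\end{itemize}
In cases \textup{(D)} and \textup{(Q)} we also require that $P$ permutes the factors and is transitive on their $2k$ noncyclic maximal subgroups.
\end{Definition}

In Lemma~\ref{layer}(ii) the group $T$ is a base, because $T/\Phi(T)$ is uniserial. For $\Sp(4,2^n)$ note that a generator of the outer automorphism group acts on the center of a Sylow $2$-subgroup with a Jordan block of size $2n\ge4$.

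\begin{Proposition}\label{unique}
The group $\hyp(\F)$ contains a base of $P$ of type \textup{(D)} or \textup{(C)}.
\end{Proposition}
\begin{proof}
We use the notation of Lemma~\ref{block} and show that $Y=\langle V^P\rangle$ is a base. Clearly $Y\le\hyp(\F)$. Since $[Q,L]\le\Omega\Z(Q)$, the group $L$ centralizes $\Phi(Q)$. Thus
\begin{equation}\label{phi}
V\cap\Phi(Q)\le\C_V(L).
\end{equation}
The structure of the module $V$ gives the following facts. We have $V\cap\Z(J)=[V,J]$ and $|V:[V,J]|=q=|J:\C_J(V)|$. For $v\in V\setminus\Z(J)$ and $y\in J\setminus Q$ we have $[v,y]\notin\C_V(L)$ and $|[v,J]|=q=|[V,y]|$.

Let $V_1$ and $V_2$ be $\Aut(J)$-conjugates of $V$ which do not commute with $V$. We claim that $V_1\Z(J)=V_2\Z(J)$. The facts above, applied to $V$ and $V_1$, show that $J=VV_1C$ with $C=\C_J(VV_1)\le Q$. Let $w\in V_2\setminus\Z(J)$, and write $w=vv_1c$ accordingly. Then $w$ does not centralize $V$. So $v_1\notin\Z(J)$, and $[w,J]=[w,V]$ meets $\C_V(L)$ trivially. By \eqref{phi} we get $[c,C]=[w,C]=1$, that is, $c\in\Z(J)$. Now $1=w^2=[v,v_1]c^2$ and \eqref{phi} give $v\in\Z(J)$. This proves the claim.

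Let $\cV$ be the set of $\N_P(J)$-conjugates of $V$. An element of $\N_P(J)$ which normalizes $V\Z(J)$ also normalizes $J(\C_J(V))=J(Q)$, and so lies in $S$. Hence $V$ fails to commute with exactly one member $V^*$ of $\cV$. So $\cV$ is partitioned into noncommuting pairs, and $\langle\cV\rangle\Z(J)/\Z(J)$ is the direct product of the images of the members of $\cV$.

\textbf{Case 1:} $q=2$.\\
Write $V=\langle x,z\rangle$ with $z\in\Z(S)$. Since $\N_P(Q)=S$ and $\C_S(x)=Q$, we have $\C_P(x)=Q$. By \eqref{phi}, $z\notin\Phi(Q)$. Call a subgroup $X$ with $\N_P(J)\le X\le P$ \emph{good} if there are pairwise commuting nonabelian dihedral groups $D_1,\dots,D_k$ whose noncentral involutions form the class $x^X$. We number them so that $V\le D_1$. Their product is direct, because $\Z(D_2\cdots D_k)\le\Phi(Q)$. The group $\N_P(J)$ is good, with $D_1=VV^*$. We show that a good subgroup $X<P$ lies in a larger one.

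Choose $g\in\N_P(X)\setminus X$ with $g^2\in X$. The class $x^{gX}$ is different from $x^X$, since $\C_P(x)\le X$. Let $y\in x^{gX}$, and let $D$ be the factor $D_i^g$ containing $y$. If $y$ does not normalize $D_1$, then the elements $y^v$ with $v\in V$ are four distinct commuting elements of $x^{gX}$ with product $1$. This is impossible in a direct product of dihedral groups. So $y$ normalizes $D_1$. By symmetry all $D_i$ and $D_j^g$ normalize each other.

Suppose that $y$ does not centralize $D_1$. Then some nontrivial commutator is a rotation of both $D_1$ and $D$. Hence $\Z(D)=\langle z\rangle$, and this determines $D$. We claim that $y$ commutes with no noncentral involution of $D_1$. Otherwise we may assume $y\in Q$. As $\N_P(Q)\le X$, the conjugate $\C_P(y)$ of $Q$ is different from $Q$. So $[y,u]\ne1$ for some $u\in Q$. Since $u$ centralizes $z$, it normalizes $D$, and $[y,u]$ is a rotation of $D$. This gives the contradiction $z\in\Phi(Q)$.

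Let $\rho$ generate the cyclic maximal subgroup of $D_1$, and write $\rho^y=\rho^\epsilon$ and $x^y=x\rho^c$. If $\epsilon\equiv1\pmod4$, then $y^2=1$ forces $\rho^c=z$. For $r\in\langle\rho\rangle$ of order $4$ we then get $yr\in Q$ and $(yr)^2=z$, which is impossible. So $\epsilon\equiv-1\pmod4$. Since $y$ centralizes no $x\rho^i$, the integer $c$ is odd. Thus $D_1=\langle x,x^y\rangle$ has index $2$ in the dihedral group $\langle x,y\rangle$, and $D=\langle y,y^x\rangle$. The noncentral involutions of $\langle x,y\rangle$ are those of $D_1$ and $D$. In summary, either all $D_i$ commute with all $D_j^g$, or they merge in pairs into larger dihedral groups. In both cases $X\langle g\rangle$ is good.

So $P$ is good. If $|D_1|=2^l$, then $x$ acts on $x^P$ as a product of $2^{l-2}-1$ transpositions. This permutation is odd, so $x\notin\Phi(P)$. Hence $P/Y$ is cyclic, and $Y$ is a base of type (D).

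\textbf{Case 2:} $q\ge4$.\\
We first show that $J\unlhd P$. It suffices to prove that every $A\in\cA(\N_P(J))$ lies in $S$. Suppose that $t=|A:A\cap S|\ge2$. The group $C=\C_A(V)$ centralizes all $t$ members of the orbit $V^A$. As $S/Q$ embeds in $\Aut(\SL(2,q))$, we have $|A\cap S:C|\le q$. We will find an elementary abelian group $E\le J$, centralized by $C$, with $|E:E\cap C|>|A:C|$. This contradicts the choice of $A$.

If $V^*\notin V^A$, take $E=\langle V^A\rangle$. The fixed points of $A$ on $E\Z(J)/\Z(J)$ have index $q^{t-1}$. For $b\in A\setminus S$ we have $[V,J]^b=[V,V^*]^b\le\Phi(Q)$. So by \eqref{phi} the fixed points of $A$ in $[V,J]$ have index at least $q$. Thus $|E:E\cap C|\ge q^t>tq\ge|A:C|$.

If $V^*=V^b$ with $b\in A$, let $E\ge V$ be the product of $t/2$ members of $V^A$, one from each pair. An element $y=y^b$ of $A\cap JQ$ has the form $vv^*c$ with $v\in V$, $v^*\in V^*$ and $c\in\C_Q(V^*)$. From $y^2=1$ and \eqref{phi} we see that $y$ centralizes $V$ or $V^*$. So $A\cap JQ=C$. As $S/JQ$ is cyclic, $|A\cap S:C|\le2$. An element of $(A\cap S)\setminus C$ induces a field automorphism and acts nontrivially on $[V,J]$. Since $\C_E(b)\le\Z(J)$, we get $|E:E\cap C|\ge q^{t/2}|A\cap S:C|>|A:C|$.

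Thus $J\unlhd P$. The group $Y=\langle\cV\rangle$ has class $2$, and $Y'$ is elementary abelian. Next we show that $Y$ is the hyperfocal subgroup of a model. Let $K\le\N_L(JQ)$ be cyclic of order $q-1$. By the claim above, $K$ normalizes $V^*\Z(J)$. For $U\in\cV\setminus\{V,V^*\}$, the $K$-conjugates of $U$ lie in $UV$ and commute with $V^*$. So $K$ normalizes $U\Z(J)$ for all $U\in\cV$. Since $JQ=V^*Q$, we have $[JQ,K]\le Y\Z(J)\le J$. Hence $K$ normalizes the core $R$ of $JQ$ in $P$.

The group $\C_P(R)$ is normal in $P$ and lies in $\C_S(V)=Q$. So $R$ is $\F$-centric. In a model of $\N_\F(R)$, let $H_0$ be generated by the $P$-conjugates of a subgroup of odd order which acts on $R$ as $K$ does. Then $H=H_0P$ is a model with $\Oo^2(H)=H_0$, and $H_0$ normalizes $V\Z(J)$. So $T_H\le S$, and $T_H$ acts on $V\Z(J)/\Z(J)$ as a cyclic group with kernel $T_H\cap JQ$. Since $H_0=\Oo^2(H_0)$, this cyclic group is trivial. Hence $T_H\le R$ and $T_H=[R,H_0]\le Y\Z(J)$. Also $V\le T_H$, since $V$ is the normal closure of $[V,K]$ in $J$. As $V\Z(J)$ is not normal in $P$, the group $P/\Z(J)$ is noncyclic, and so $\Z(J)\le\Phi(P)$. Since $Y\Z(J)/\Z(J)$ has rank at least $4$, we have $T_H\ne P$. Now Lemma~\ref{hyp} gives $V\nleq\Phi(P)$ and $T_H=Y$.

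Let $P=Y\langle a\rangle$ and $|\cV|=2k$. Since $Y/\Phi(Y)$ is uniserial, $a^{2k}\in S$ acts uniserially on $V/[V,J]$. So it induces a field automorphism of order $n$. It acts with the same order on $[V,J]/\C_V(L)$. Thus $a$ has order at least $2kn$ on $Y'$. If this order is at least $8$, then $[Y',a,a,a]\ne1$. Otherwise it is $4$, and $k=1$ and $q=4$. Then $Y'=[V,J]$ has dimension at most $4$, and $a^2$ does not commute with $K$ on $Y'$. By Lemma~\ref{transv}, applied to $H/\C_H(Y')$, the element $a^2$ is not a transvection. So $a$ has a Jordan block of size $4$. In all cases $Y$ is a base of type (C).
\end{proof}

\subsection{The general case}

\begin{Lemma}\label{imperfect}
Let $Y$ be a base of $P$, where $k\ge2$ for the types \textup{(D)} and \textup{(Q)}. Then $\hyp(\F)\ne P$ for every fusion system $\F$ on $P$.
\end{Lemma}
\begin{proof}
Let $M=Y\Phi(P)$. We show that all morphisms preserve the cosets of $M$. Otherwise choose a counterexample whose domain has maximal order. By Alperin's theorem we can take it to be some $\alpha\in\Aut_\F(E)$ with $E$ fully normalized. Then $EY=P$. For $N=E\cap Y$ we have $E\cap M=N\Phi(E)$. So there is an element $a\in\alpha(N)\setminus M$. Let $\Theta/E'=\Omega(E/E')$. Since $P/Y$ is cyclic of order at least $4$, we have $\Theta\le M$.

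We claim that $E$ contains every abelian normal subgroup $A$ of $P$. Otherwise choose $g\in\N_A(E)\setminus E$ with $g^2\in E$. For $e\in E$ we have $[g,e]^2=[g^2,e]\in E'$. So $g$ induces an element of the normal subgroup $\Gamma=\C_{\Aut_\F(E)}(E/\Theta)$, which preserves the cosets of $M$. The elements of $\Aut_\F(E)$ which normalize $\Gamma\cap\Aut_P(E)$ extend to $E\langle g\rangle$, so they preserve these cosets as well. The Frattini argument gives a contradiction.

For type (C) it follows that $Y'\le E$. Since $\alpha(N)$ is normal in $E$ and has class at most $2$, we get $[Y',a,a,a]=1$, which is false.

For the other types let $A$ be the product of the cyclic maximal subgroups of the factors. Then $A\le N$. Suppose $A<N$. Then $N/A$ contains the socle of the permutation module $Y/A$, so some element of $N$ inverts $A$. Hence $\Phi(Y)\le E'$ and $N\le\Theta$. This gives $a\in\Theta\le M$, a contradiction. So $N=A$. Now $\alpha(N)$ is abelian and normal in $E$, so $[A,a,a]=1$. Let $r$ generate the cyclic maximal subgroup of a factor. Then $(r^a)^2=r\,r^{a^2}$. Since $k\ge2$, the right-hand side lies in the product of the factors not containing $r^a$. The left-hand side does not.
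\end{proof}

\begin{Theorem}\label{main}
Let $\F$ be a fusion system on a $2$-group $P$ which is generated by two elements, and let $T=\hyp(\F)$. Then $\F$ is the fusion system of a finite group with Sylow $2$-subgroup $P$. More precisely, one of the following holds:
\begin{enumerate}[(1)]
\item $\F$ is nilpotent.
\item $\F=\F_P(G)$ for a solvable group $G$ with $T\unlhd G$, and $P/T$ is cyclic.
\item $\F=\F_P(G)$, where $F^*(G)=\Oo_2(G)\le\Phi(P)$, and $G/\Oo_2(G)$ is an extension of $L^k$ by a cyclic $2$-group, for a simple group $L$ as in Lemma~\ref{model}.
\item $T=P$, and $\F$ is the fusion system of $\PSL(2,q)$ or $\SL(2,q)$ with $q\equiv\pm1\pmod8$, of $\PSL(3,q)$ with $q$ odd, or of $\Tits$.
\item $P/T$ is cyclic and nontrivial, and $\Oo^2(\F)$ is a central product of $k$ copies of the fusion system of a group $L$, which are permuted transitively by $P$. Here $L$ is $\PSL(2,q)$ or $\SL(2,q)$ with $q\equiv\pm1\pmod8$, or $\Sp(4,2^{2^s})$ with $s\ge1$.
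\end{enumerate}
Conversely, all systems in \textup{(4)} live on groups of rank $2$, and \textup{(5)} occurs for every listed $L$ and every $2$-power $k$.
\end{Theorem}
\begin{proof}
We may assume that $P$ has rank $2$. First we complete the induction and show that $\F$ is standard. The simple quotients of the components of a fusion system survive in its quotient by a normal $2$-subgroup. So every system on $P$ with a nontrivial normal $2$-subgroup is standard. In particular this holds for parabolics.

Suppose that $\F$ is not standard. We may replace $\F$ by $E(\F)P$. Then $\Oo_2(\F)=1$, and the components are isomorphic simple systems on the factors of $T=T_1\times\dots\times T_l$. If $l>1$, then $P_1=\N_P(T_1)$ acts uniserially on $T_1/\Phi(T_1)$. So $E(\F)P_1/T_2\cdots T_l$ is a nonstandard system on a smaller group of rank $2$. Hence $l=1$, and $\mathcal L=\Oo^2(\F)$ is simple.

Suppose that Proposition~\ref{several} applies. Then $\F=\mathcal L$ is the system of $\PSL(2,7)$, $\PSL(3,5)$ or $\Tits$, since these are the only simple systems on the three groups in question (see \cite{CG} and \cite{vB2}). Thus either some parabolic is nonconstrained, or there is a unique maximal parabolic. As $\Oo_2(\F)=1$, the group $P$ is not quaternion. So Lemma~\ref{layer} or Proposition~\ref{unique} provides a base $Y\le T$. If $Y$ has type (Q), then it carries the layer $\cE$ of a parabolic.

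Assume that $Y$ has type (D) or (Q) with $k=1$. Then $P'$ is the cyclic maximal subgroup of $Y$, and $P/P'$ has two cyclic maximal subgroups. So at least two maximal subgroups of $P$ are metacyclic, and $P$ is bicyclic by theorems of Blackburn and Janko (see \cite{Janko}). By the main theorem of \cite{Sam}, $T$ is dihedral, semidihedral or wreathed, and $\mathcal L$ is the system of some $\PSL(2,q)$ or $\PSL(3,q)$. This is a contradiction. Hence Lemma~\ref{imperfect} applies, and $T=Y$ by Lemma~\ref{hyp}.

\textbf{Case 1:} $Y$ has type (D).\\
By \cite[Theorem~C]{OlS}, a reduced fusion system on the direct product of a nonabelian dihedral group and another $2$-group splits as a corresponding product. As $k\ge2$, this contradicts the simplicity of $\mathcal L$.

\textbf{Case 2:} $Y$ has type (C).\\
By \cite{vB3}, a simple fusion system on a $2$-group of class $2$ is the system of $\PSL(3,2^n)$ or $\Sp(4,2^n)$. Here $n\ge2$, because $|Y'|\ge16$. Since $P$ acts uniserially on the $2n$-dimensional space $Y/\Phi(Y)$, the group $\Out(\mathcal L)$ contains a $2$-element of order at least $2n$. This excludes $\PSL(3,2^n)$ and shows that $n$ is a power of $2$. So $\F$ is standard, a contradiction.

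\textbf{Case 3:} $Y$ has type (Q).\\
Let $A$ be the product of the cyclic maximal subgroups of the factors. Projection to the dihedral factors of $Y/\Z(Y)$ shows that $A$ is the only abelian subgroup of its order in $Y$. Since $Y$ is strongly closed, $A$ is weakly closed. Hence $\N_\F(A)$ controls the fusion of elements of $A$.

Suppose that $\N_\F(A)$ is nonnilpotent. By Lemma~\ref{hyp}, $\mathcal X=\Oo^2(\N_\F(A))$ is a system on $Y$. As $Y/A$ is abelian, the group $\Out_{\mathcal X}(Y)$ of odd order acts nontrivially on $Y/A$. By the Krull--Remak--Schmidt theorem for $Y/\Z(Y)$, it permutes the images of the $k$ factors in $Y/A$. But it is normalized by $P$, so its orbits have a common length dividing $k$. This is a contradiction.

So $\N_\F(A)$ is nilpotent. Every element of $Y$ is $\cE$-conjugate to an element of $A$, and $\Z(Y)=\Z(\cE)$. It follows that $\Z(Y)$ is strongly closed in $\F$. Being abelian, it is normal in $\F$. This contradicts $\Oo_2(\F)=1$.

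We have shown that every fusion system on $P$ is standard. The cases (1)--(5) now follow from Lemmas~\ref{layer} and \ref{model}. In particular all components of $\F$ are realized by known quasisimple groups. By a theorem of Broto, M\o ller, Oliver and Ruiz \cite[Section~5]{BMOR}, this implies that $\F$ is realized by a finite group.

It remains to prove the converse. Dihedral, quaternion, semidihedral and wreathed groups have rank $2$. The Tits group has eight irreducible characters of odd degree and a self-normalizing Sylow $2$-subgroup $P$. So $|P:P'|=8$ by the McKay equality for $p=2$. Since $P$ maps onto $C_4$, it has rank $2$. Finally let $L$ and $k$ be as in (5), and let $T_1$ be a Sylow $2$-subgroup of $L$. Choose a $2$-element $\sigma\in\Aut(L)$ normalizing $T_1$ which is outer diagonal, or which generates $\Out(L)$ in the symplectic case. Then $\sigma$ acts uniserially on $T_1/\Phi(T_1)$. Define $a\in\Aut(L^k)$ by $(x_1,\dots,x_k)\mapsto(\sigma(x_k),x_1,\dots,x_{k-1})$. Then $L^k\rtimes\langle a\rangle$ has a Sylow $2$-subgroup of rank $2$, and its fusion system is as in (5).
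\end{proof}

Case (3) is not empty: the Frattini extension $2^5{\cdot}A_5$ is an example. However, we do not claim that every simple group in Lemma~\ref{model} occurs there.

\section{Applications}

A reduced fusion system on a nontrivial group is nonconstrained and equal to $\Oo^2(\F)$. So Theorem~\ref{main} gives the following list.

\begin{Corollary}
The reduced fusion systems on $2$-groups of rank $2$ are exactly the $2$-fusion systems of $\PSL(2,q)$ with $q\equiv\pm1\pmod8$, of $\PSL(3,q)$ with $q$ odd, and of $\Tits$.
\end{Corollary}

The next result applies in particular to the $2$-blocks with a defect group of rank $2$ and inertial index $3$.

\begin{Corollary}
Let $\F$ be a fusion system on a $2$-group $P$ of rank $2$ with $\Out_\F(P)\ne1$. Then either $P$ is normal in $\F$, or $\Phi(P)$ is the only $\F$-essential subgroup and $\Out_\F(\Phi(P))\cong A_5$.
\end{Corollary}
\begin{proof}
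A nontrivial automorphism of odd order acts irreducibly on $P/\Phi(P)$, so $\hyp(\F)=P$. The systems in Theorem~\ref{main}(4) satisfy $\Out_\F(P)=1$. Hence we are in case (2) with $P\unlhd G$, or in case (3) with $G/\Oo_2(G)$ simple. In the latter case the Sylow $2$-subgroups of $G/\Oo_2(G)$ are not self-normalizing. By Lemma~\ref{model} this forces $G/\Oo_2(G)\cong A_5$ and $\Oo_2(G)=\Phi(P)$.
\end{proof}

\end{document}
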